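\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}

\title{On low-power error-correcting cooling codes and greedy colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-power error-correcting cooling (LPECC) codes, due to Chee et al., encode data for a bus of $n$ wires so that the $t$ hottest wires stay idle, at most $w$ wires switch, and $e$ errors are correctable. Let $C(n,t,w,e)$ be the largest size of such a code. Zhao and Zhang proved that $C(n,t,w,w-2)\le\lfloor\binom{n+1}{2}/\binom{w+t}{2}\rfloor$ for $w\ge t^2+2t+2$ and $n\ge w+t-1$. We give a short self-contained proof, which uses a parity bit and one greedy coloring and needs only $w\ge t+3$. The same argument gives their description of the extremal codes and their bound for $w=3$. It also gives an asymptotically tight bound for all $w\ge3$ and $t\ge1$.
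\end{abstract}

\section{Introduction}

A wire of an on-chip bus draws power and heats up each time it changes state. Chee, Etzion, Kiah and Vardy~\cite{CEKV} proposed codes that limit both effects and also protect the data. Their \emph{$(n,t,w,e)$-low-power error-correcting cooling (LPECC) codes} give three guarantees on a bus with $n$ wires:
\begin{itemize}
\item Property $\bm A(t)$: whichever $t$ wires are hottest, any message can be sent without switching them;
\item Property $\bm B(w)$: no transmission switches more than $w$ wires;
\item Property $\bm C(e)$: the message can be recovered if at most $e$ bits are corrupted.
\end{itemize}

Write $C(n,t,w,e)$ for the largest number of messages in such a code. The earlier results closest to ours are the following.
\begin{itemize}
\item $e=w-2$, large $w$: building on the pair counting of Liu and Ji~\cite{LJ}, Zhao and Zhang~\cite[Theorem 3.1]{ZZ} proved that
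\begin{equation}\label{eq-main}
C(n,t,w,w-2)\le\left\lfloor\binom{n+1}{2}\Big/\binom{w+t}{2}\right\rfloor
\end{equation}
for $w\ge t^2+2t+2$ and $n\ge w+t-1$. They sort the messages into two types, estimate the number of covered pairs in five cases, and combine a count of pairs with a count of points. Words of weight below $w-1$ then require a shortening step and a check of small parameters. We know of no other proof of the full statement.
\item $e=w-2$, small $w$: a separate argument, based on Tur\'an's theorem, gives $C(n,t,3,1)\le\frac{n(n+1)}{6(t+1)}$ for $n\ge3(t+1)$ \cite[Theorem 4.1]{ZZ}. Liu, Tong, Zhang, Zhao and Zhao~\cite{LTZZZ} extended this to every $w\ge3$ by the probabilistic method.
\item $e=w-2$, constant weight: Liu, Zhang, Yu, Zhang and Ji~\cite[Theorem 3.3]{LZYZJ} showed that if all words have weight exactly $w>t+3$, then each message covers at least $\binom{w+t}{2}$ pairs. Their tools are a random vertex ordering and the Erd\H{o}s--Gallai theorem on critical graphs.
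\item $e=w-3$: Tong and Hu~\cite{TH} proved an analogue of \eqref{eq-main} by padding light words with new points. Padding can destroy Property $\bm A(t)$, and they use compressions to overcome this.
\end{itemize}

Our aim is a simpler proof of \eqref{eq-main}. We append a parity bit $\infty$, so that words of weights $w-1$ and $w$ need not be told apart. We then color the graph of each message greedily, putting $\infty$ in the first color class. The size of that class never enters the count, so it does not matter that Property $\bm A(t)$ fails at $\infty$. We obtain the following.
\begin{enumerate}[(i)]
\item The bound \eqref{eq-main} holds whenever $w\ge t+3$ and $n\ge w+t-1$ (Theorem~\ref{thm-main}). The description of the extremal codes in \cite[Theorem 3.7]{ZZ} extends to this range (Theorem~\ref{thm-extremal}).
\item The same coloring gives a bound for all $w\ge3$ (Theorem~\ref{thm-general}). It implies the two bounds for small $w$ mentioned above (Corollary~\ref{cor-small}), and it is always asymptotically tight (Theorem~\ref{thm-limit}).
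\end{enumerate}
The proofs of the upper bounds use no outside result.

Section~\ref{sec-prelim} gives the definitions and a construction. Section~\ref{sec-large} contains the proof of \eqref{eq-main}, Section~\ref{sec-small} treats the remaining weights, and Section~\ref{sec-end} closes with some remarks.

\section{Preliminaries}\label{sec-prelim}

Throughout, $n\ge t\ge1$ and $w\ge3$ are integers, $X$ is an $n$-set, and $V=X\cup\{\infty\}$, where $\infty\notin X$. The number of edges of a graph $G$ is $e(G)$.

\subsection{LPECC codes as set systems}

We identify a binary word with its support, as in \cite{LJ,ZZ}.

\begin{definition}
An $(n,t,w,e)$-LPECC code of size $b$ consists of families $\PP_1,\dots,\PP_b$ (the \emph{classes}) of subsets of $X$ (the \emph{blocks}) such that:
\begin{itemize}
\item[(1)] (Property $\bm A(t)$) for each $t$-subset $T$ of $X$, every class has a block disjoint from $T$;
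\item[(2)] (Property $\bm B(w)$) every block has at most $w$ points;
\item[(3)] (Property $\bm C(e)$) blocks $A,B$ of different classes satisfy $|A\triangle B|\ge2e+1$.
\end{itemize}
\end{definition}

Since $n\ge t$, Property $\bm A(t)$ also applies to sets $T\subset X$ with fewer than $t$ points. Its counterpart for graphs is as follows.

\begin{definition}
A graph $G$ on $V$ is \emph{$(w,t)$-robust} if $G-T$ contains a copy of $K_w$ for every $T\subset X$ with $|T|\le t$.
\end{definition}

Note that $\infty$ may not be deleted. If it may, one gets the more restrictive notion of a $(K_w,t)$-stable graph~\cite{FTVW,Zak}.

\subsection{Constructions of LPECC codes from graph packings}

This subsection is needed only to show that the upper bounds are tight. The next lemma merges constructions from \cite{LJ} and \cite{LTZZZ}.

\begin{lemma}\label{lem-construct}
If there are $b$ edge-disjoint $(w,t)$-robust graphs on $V$, then $C(n,t,w,w-2)\ge b$.
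\end{lemma}

\begin{proof}
Let $\PP_i$ consist of the sets $Q\setminus\{\infty\}$, where $Q$ is a $w$-clique of the $i$th graph. Properties $\bm A(t)$ and $\bm B(w)$ are immediate. Two $w$-cliques of different graphs share at most one vertex, so they differ in at least $2w-2$ points of $V$, and hence in at least $2w-3$ points of $X$.
\end{proof}

\begin{theorem}[Wilson~\cite{Wilson}]\label{thm-wilson}
Let $H$ be a graph with at least one edge, and let $g$ be the greatest common divisor of its degrees. For all sufficiently large $N$ with $e(H)\mid\binom N2$ and $g\mid N-1$, the edges of $K_N$ can be partitioned into copies of $H$.
\end{theorem}

When $H=K_k$, the vertex sets of the copies in such a partition form an \emph{$(N,k,1)$-BIBD}.

\section{A short proof of the upper bound for large $w$}\label{sec-large}

\begin{theorem}\label{thm-main}
If $w\ge t+3$ and $n\ge w+t-1$, then $C(n,t,w,w-2)\le\lfloor\binom{n+1}{2}/\binom{w+t}{2}\rfloor$.
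\end{theorem}

\begin{remark}
Since $t^2+2t+2>t+3$ for every $t\ge1$, this contains \cite[Theorem 3.1]{ZZ} in full.
\end{remark}

The theorem reduces to one fact about graphs. For $(K_w,t)$-stable graphs, it was proved in \cite{FTVW} when $w\ge6$ and $t\le w/2+1$, and in \cite{LZYZJ} when $w>t+3$.

\begin{lemma}\label{lem-edges}
If $w\ge t+3$, then every $(w,t)$-robust graph $G$ has at least $\binom{w+t}{2}$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main} from Lemma~\ref{lem-edges}]
The stated bound is at least $1$, so consider a code $\PP_1,\dots,\PP_b$ with $b\ge2$. Add $\infty$ to each block $B$ for which $w-|B|$ is odd, leave the other blocks unchanged, and call all the resulting sets \emph{extended blocks}. For extended blocks $A,B$ of different classes, $|A\triangle B|$ is even and at least $2w-3$, hence at least $2w-2$. That is,
\begin{equation}\label{eq-distance}
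(w-|A|)+(w-|B|)+2|A\cap B|\le2,
\end{equation}
where the three terms are even and nonnegative.

Let $G_i$ be the graph on $V$ whose edges are the pairs lying in an extended block of $\PP_i$. These graphs are edge-disjoint by \eqref{eq-distance}. If all extended blocks of $\PP_i$ have size $w$, then $G_i$ is $(w,t)$-robust by Property $\bm A(t)$, so $e(G_i)\ge\binom{w+t}{2}$ by Lemma~\ref{lem-edges}.

Suppose that some extended block $D$, say of $\PP_1$, is smaller. By \eqref{eq-distance}, $|D|=w-2$, and the extended blocks of all other classes have size $w$ and miss $D$. Thus $G_2$ has at least $\binom{w+t}{2}$ edges inside $V\setminus D$, so $|V\setminus D|\ge w+t$. In this case replace $G_1$ by the complete bipartite graph between $D$ and $V\setminus D$. It shares no edge with $G_2,\dots,G_b$, and it has at least $(w-2)(w+t)\ge\binom{w+t}{2}$ edges because $w\ge t+3$.

Either way we have $b$ edge-disjoint graphs on $V$ with at least $\binom{w+t}{2}$ edges each. Hence $b\binom{w+t}{2}\le\binom{n+1}{2}$.
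\end{proof}

To prove the lemma we repeatedly remove a largest independent set. This is a classical device, the complementary form of the clique removal in Tur\'an's proof of his theorem~\cite{Turan}. Inequality \eqref{eq-greedy} below is the standard greedy estimate for the chromatic sum; see \cite{TEAMS}.

\begin{proof}[Proof of Lemma~\ref{lem-edges}]
Let $V_0$ be a maximal independent set containing $\infty$. For $j=1,2,\dots$, let $V_j$ be a largest independent set among the vertices not yet used (empty if none remain), and put $a_j=|V_j|$. Then $a_1\ge a_2\ge\cdots$. By maximality, each vertex of $V_j$ has a neighbor in each of $V_0,\dots,V_{j-1}$, so
\begin{equation}\label{eq-greedy}
e(G)\ge a_1+2a_2+3a_3+\cdots.
\end{equation}
The union of the $w-1$ independent sets $V_0,\dots,V_{w-2}$ contains $\infty$ but no $K_w$. Since $G$ is robust, more than $t$ vertices lie outside it:
\begin{equation}\label{eq-tail}
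a_{w-1}+a_w+a_{w+1}+\cdots\ge t+1.
\end{equation}
If $a_{w-1}=1$, then \eqref{eq-tail} forces $a_1,\dots,a_{w+t-1}$ to be positive, and
\[
e(G)\ge1+2+\dots+(w+t-1)=\binom{w+t}{2}.
\]
Otherwise $a_1\ge\dots\ge a_{w-1}\ge2$, and since $2(w-1)>w+t$,
\[
e(G)\ge2\bigl(1+\dots+(w-2)\bigr)+(w-1)(t+1)=(w-1)(w+t-1)>\binom{w+t}{2}.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm-main} is now complete, and the rest of the paper records by-products. First, Lemma~\ref{lem-construct} and Theorem~\ref{thm-wilson} with $H=K_{w+t}$ show that the bound is attained.

\begin{corollary}
Fix $w\ge t+3$. Then $C(n,t,w,w-2)=\binom{n+1}{2}/\binom{w+t}{2}$ for all sufficiently large multiples $n$ of $w+t-1$ for which this quotient is an integer.
\end{corollary}

The extremal codes can be read off from the two proofs above.

\begin{theorem}\label{thm-extremal}
Let $w\ge t+3$, and let $\PP_1,\dots,\PP_b$ be an $(n,t,w,w-2)$-LPECC code with $b=\binom{n+1}{2}/\binom{w+t}{2}>1$. Then all blocks have size $w-1$ or $w$, and there is an $(n+1,w+t,1)$-BIBD $\{U_1,\dots,U_b\}$ on $V$ such that, for each $i$:
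\begin{enumerate}[i)]
\item the union of the blocks of $\PP_i$ is $U_i\setminus\{\infty\}$;
\item $\PP_i=\binom{U_i}{w}$ if $\infty\notin U_i$, and $\PP_i\supset\binom{U_i\setminus\{\infty\}}{w-1}$ if $\infty\in U_i$.
\end{enumerate}
In particular, $w+t-1$ divides $n$.
\end{theorem}

\begin{proof}
The $b$ graphs at the end of the proof of Theorem~\ref{thm-main} must have exactly $\binom{w+t}{2}$ edges each and must cover all pairs of $V$. So $D$ does not exist, since $|D|=w-2\ge2$ and the pairs inside $D$ would be uncovered. Thus all extended blocks have size $w$.

Apply the proof of Lemma~\ref{lem-edges} to $G_i$. Equality forces $a_1=\dots=a_{w+t-1}=1$ and $a_{w+t}=0$. Hence $V\setminus V_0$ is a clique of size $w+t-1$, and exactly $w+t-1$ edges meet the independent set $V_0$. A non-isolated vertex lies in an extended block, so its degree is at least $w-1>(w+t-1)/2$. These edges therefore all end at one vertex of $V_0$. So the edges of $G_i$ form a complete graph on a $(w+t)$-set $U_i$, which gives the BIBD and i).

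For each $t$-set $T\subset U_i\setminus\{\infty\}$, Property $\bm A(t)$ forces $U_i\setminus T$ to be an extended block of $\PP_i$, which gives ii). Finally, the sets $U_i\setminus\{\infty\}$ with $\infty\in U_i$ partition $X$, so $w+t-1\mid n$.
\end{proof}

\section{Bounds for small $w$}\label{sec-small}

When $w$ is small compared with $t$, several disjoint cliques can be robust with fewer edges than $K_{w+t}$. Accordingly, define
\[
f(w,t)=\min\sum_{i=1}^{s}\binom{w-1+k_i}{2},
\]
where the minimum is over all $s\ge1$ and all positive integers $k_1,\dots,k_s$ with sum at least $t+1$. It is attained with sum exactly $t+1$, since lowering or discarding a $k_i$ decreases the expression.

\subsection{An upper bound for every $w$}

\begin{theorem}\label{thm-general}
For all $w\ge3$ and $n\ge t\ge1$, we have $C(n,t,w,w-2)\le\binom{n+1}{2}/\min\{n,f(w,t)\}$.
\end{theorem}

It suffices to evaluate \eqref{eq-greedy} a little more carefully.

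\begin{lemma}\label{lem-general}
Every $(w,t)$-robust graph $G$ has at least $f(w,t)$ edges.
\end{lemma}

\begin{proof}
Take $a_1\ge a_2\ge\cdots$ as in the proof of Lemma~\ref{lem-edges}. Neither \eqref{eq-greedy} nor \eqref{eq-tail} used $w\ge t+3$. Let $s=a_{w-1}$, and for $1\le i\le s$ let $k_i\ge1$ be the number of indices $j\ge w-1$ with $a_j\ge i$. Then $k_1+\dots+k_s=\sum_{j\ge w-1}a_j\ge t+1$. For these $i$ and for $j\ge1$, we have $a_j\ge i$ exactly when $j\le w-2+k_i$. Hence
\[
e(G)\ge\sum_{j\ge1}ja_j\ge\sum_{i=1}^{s}\ \sum_{j=1}^{w-2+k_i}j=\sum_{i=1}^{s}\binom{w-1+k_i}{2}\ge f(w,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
The bound is at least $1$, so consider a code of size $b\ge2$. Define the edge-disjoint graphs $G_i$ as in the proof of Theorem~\ref{thm-main}. If all extended blocks of $\PP_i$ have size $w$, then $e(G_i)\ge f(w,t)$ by Lemma~\ref{lem-general}. If a class, say $\PP_1$, has a smaller extended block $D$, then by \eqref{eq-distance} we have $|D|=w-2\ge1$, and the extended blocks of the other classes have size $w$ and miss $D$. In that case replace $G_1$ by the star of all $n$ pairs through one point of $D$. We obtain $b$ edge-disjoint graphs on $V$ with at least $\min\{n,f(w,t)\}$ edges each.
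\end{proof}

For every positive integer $k$,
\[
\binom{w-1+k}{2}-(2w-3)k=\frac{(w-1-k)(w-2-k)}{2}\ge0,
\]
so $f(w,t)\ge(2w-3)(t+1)$. For $(K_w,t)$-stable graphs, the resulting edge bound goes back to \.Zak~\cite{Zak}. We recover the following theorem of \cite{LTZZZ}, whose case $w=3$ is \cite[Theorem 4.1]{ZZ}.

\begin{corollary}\label{cor-small}
If $n\ge(2w-3)(t+1)$, then $C(n,t,w,w-2)\le\left\lfloor\frac{n(n+1)}{2(2w-3)(t+1)}\right\rfloor$.
\end{corollary}

\subsection{A matching lower bound}

\begin{theorem}\label{thm-limit}
For all fixed $w\ge3$ and $t\ge1$,
\[
\lim_{n\to\infty}\frac{C(n,t,w,w-2)}{n^2}=\frac{1}{2f(w,t)}.
\]
\end{theorem}

\begin{proof}
Let $k_1,\dots,k_s$ attain $f=f(w,t)$, and let $H$ be the disjoint union of the cliques $K_{w-1+k_i}$, so that $e(H)=f$. A set of at most $t$ vertices meets the $i$th clique in fewer than $k_i$ vertices for some $i$. Hence every copy of $H$ in $V$ is $(w,t)$-robust.

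Let $N\le n+1$ be the largest integer with $N\equiv1\pmod{2f}$. The degrees of $H$ sum to $2f$, so both divisibility conditions of Theorem~\ref{thm-wilson} hold. For large $n$, Lemma~\ref{lem-construct} then gives $C(n,t,w,w-2)\ge\binom N2/f$. Since $N>n-2f$, this matches Theorem~\ref{thm-general} asymptotically.
\end{proof}

\begin{remark}
Merging two parts $k,\ell$ in the definition of $f(w,t)$ changes the expression by $k\ell-\binom{w-1}{2}$. Hence $f(w,t)=\binom{w+t}{2}$ if $\binom{w-1}{2}\ge\lfloor(t+1)^2/4\rfloor$, and otherwise two nearly equal parts give a smaller value. By Theorems~\ref{thm-general} and~\ref{thm-limit}, this inequality describes exactly the pairs $(w,t)$ for which \eqref{eq-main} holds for all large $n$.
\end{remark}

\section{Concluding remarks}\label{sec-end}

A parity bit and a greedy coloring prove the bound of Zhao and Zhang on $C(n,t,w,w-2)$, with a linear condition on $w$ in place of a quadratic one. They also handle the extremal codes and the case $w=3$. The asymptotic results for general $e$ and $q$-ary codes in \cite[Section 5]{ZZ} are independent of these bounds and have not been revisited here. For $e\le w-3$ one must count $(w-e)$-subsets instead of pairs, and it would be interesting to know whether the bound of Tong and Hu~\cite{TH} has an equally short proof.

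\end{document}
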